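\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Hamilton--Jacobi Method and Particle Decay\\ beyond de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an expanding universe a particle can decay into products heavier than itself. The tunnelling method assigns to this process a rate proportional to $\exp[-2\pi R_H(m-\omega)]$ in every FRW spacetime, $R_H$ being the Hubble radius, and field theory confirms this in de Sitter space. We derive the semi-classical decay spectrum from first-order quantum field theory, with its pre-factor and a controlled error, in an infinite-dimensional class of accelerating universes which contains all accelerating power laws. The exponent is a Hamilton--Jacobi action evaluated at an imaginary scale factor, and in general it differs from the Hubble-radius exponent. We prove that the latter is exactly an average of the true exponent over momenta, with a positive weight independent of the spacetime. As a consequence, the Hubble-radius law exponentially underestimates the total decay probability in slowly rolling universes whose expansion rate has a peak.
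\end{abstract}

\section{Introduction}

Let a scalar particle of mass $M$ sit at rest in an expanding universe, coupled to two fields of masses $m_1$, $m_2$ with $\Delta:=m_1+m_2-M>0$. Its decay would be forbidden in flat space, but here the expansion can supply the missing energy. Each free field obeys the Klein--Gordon equation, and its WKB phase obeys the Hamilton--Jacobi equation:
\be
\Big(\Box-\frac{m^2}{\hbar^2}\Big)\phi=0,\qquad g^{ab}\partial_aS\,\partial_bS+m^2=0 .\label{KG}
\ee
One therefore expects a probability of the form $\exp(-2\im S/\hbar)$.

Di Criscienzo, Vanzo and Zerbini \cite{dvz1,dvz2} applied this idea to a general FRW spacetime; see also the review \cite{vad}. For two products of mass $m$ and Kodama energy $\omega=M/2$, they integrated the radial momentum across the forbidden region at fixed time and found
\be
\Gamma=\Gamma_0\,e^{-2\pi R_H(m-\omega)/\hbar}=\Gamma_0\,e^{-\pi\Delta R_H/\hbar},\label{old}
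\ee
with $R_H$ the instantaneous Hubble radius and $\Gamma_0$ undetermined. We shall call (\ref{old}) the Hubble-radius law. In de Sitter space it is Volovik's result \cite{vol}, who has also given it for unequal masses, and it agrees with the exact calculations of \cite{bem,jlr}.

Away from de Sitter space, decays have been computed for massless products \cite{lv} and in an adiabatic expansion for the radiation and matter eras \cite{hpbz}. Forbidden channels have been studied for solvable time-dependent masses \cite{ty}. Closest in method to the present work are the complex-time estimates of pair creation by a \emph{free} field in slow-roll and power-law inflation \cite{stw,rvx}. We know of no field-theoretic determination of the exponent of the forbidden decay when the Hubble rate varies.

Here we determine both the exponent and the pre-factor (Theorem~\ref{t1}), find their exact relation to (\ref{old}) (Theorem~\ref{t2}), and compute the total probability (Theorem~\ref{t3}). That a forbidden transition is governed by the complex time at which the energies balance is the idea of Landau and Dykhne \cite{ll}. The difficulty is that the exact modes undergo their own Stokes phenomenon and need not be of WKB form at that time. We deal with it by matching a chain of exact solutions along the contour and showing that every mismatch is exponentially subdominant.

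The signature is $(-,+,+,+)$ and the fields are minimally coupled. They are canonically normalized in natural units, so the parameter $\hbar$ in (\ref{KG}) only records that masses and momenta are large compared with the Hubble rate. Square roots are principal, and $c$, $C$ denote positive constants independent of $\hbar$.

\section{The Hamilton--Jacobi formalism for accelerating FRW spacetimes}

Consider $ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2$ with $H=\dot a/a>0$; spatial curvature is discussed in Section~4. We use $N=\ln a\in\mathbb R$ as time and put $R(N)=1/H$, so that $dt=R\,dN$, with $t=0$ at $N=0$. Complex values are written $N=x+i\theta$.

For $0<\epsilon<1$, we call the universe \emph{$\epsilon$-regular} if $R$ extends holomorphically to the strip $|\theta|<\pi/2\epsilon$ with $\re R>0$. Since $\tanh(\epsilon z/2)$ maps this strip onto the unit disc, the Schwarz lemma gives
\[
\left|\frac{R(x+z)-R(x)}{R(x+z)+R(x)}\right|\le\left|\tanh\frac{\epsilon z}{2}\right| .
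\]
Taking $z$ real or imaginary, and setting $\tau=\tan(\pi/4-\epsilon|\theta|/2)$, we get
\be
\begin{gathered}
R(x+u)\le e^{\epsilon|u|}R(x),\qquad |\arg R(x+i\theta)|\le\epsilon|\theta|,\\
\tau R(x)\le\re R(x+i\theta)\le|R(x+i\theta)|\le R(x)/\tau .
\end{gathered}\label{schwarz}
\ee
By Cauchy's estimate, $R'/R$ is bounded on closed substrips. On the real axis $|\dot H|/H^2\le\epsilon$, so the expansion accelerates.

The class is a convex cone. It contains every flat universe filled with finitely many fluids with constant $-1\le p/\rho<-1/3$. In that case $H^2=\sum c_ie^{-2\epsilon_iN}$ with $c_i>0$ and $0\le\epsilon_i\le\epsilon<1$, whence
\be
0\le\arg R(x+i\theta)\le\epsilon\theta\qquad(0\le\theta<\pi/2\epsilon).\label{fluid}
\ee

We assume throughout that $|m_1^2-m_2^2|^{1/2}<M<m_1+m_2$. For equal masses this covers every forbidden decay. The energies of the products and the modulus of their imaginary momentum,
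\[
\omega_{1}=\frac{M^2+m_1^2-m_2^2}{2M},\qquad\omega_2=M-\omega_1,\qquad q=\sqrt{m_j^2-\omega_j^2}\quad(j=1,2),
\]
are then positive.

Let the products have comoving momenta $\pm\mathbf k$, and define
\[
E_0=M,\qquad E_{j}=\sqrt{m_j^2+k^2e^{-2N}}\quad(j=1,2),\qquad\sigma_j=\int_0^NE_jR\,dN .
\]
The functions $-\sigma_0$ and $-\sigma_{j}\pm\mathbf k\cdot\mathbf x$ solve the Hamilton--Jacobi equations of the three particles. The incoming action minus the outgoing ones is
\be
S=\sigma_1+\sigma_2-\sigma_0=\int_0^NGR\,dN,\qquad G:=E_1+E_2-M .
\ee
It is stationary at the imaginary scale factor $a=ik/q$, that is at
\[
N_*=\xi+\frac{i\pi}2,\qquad\xi:=\ln\frac kq ,
\]
where $E_j=\omega_j$. The candidate exponent is $W(\xi):=2\im S(N_*)$. Explicitly,
\be
W(\xi)=2\re\int_0^{\pi/2}\Big(\sum_{j=1}^2\sqrt{m_j^2+q^2e^{-2i\theta}}-M\Big)R(\xi+i\theta)\,d\theta .\label{W}
\ee

We shall need a second form of $W$. In the variable $w=N-N_*=u+iv$ we have $E_j^2=m_j^2-q^2e^{-2w}$. All non-constant Taylor coefficients of $\sqrt{1-z}$ are negative, so for $u\ge0$
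\be
G(w)=\sum_{n\ge1}b_n\,(1-e^{-2nw}),\qquad b_n>0,\qquad\sum_{n\ge1} b_n=\Delta .\label{series}
\ee
Let $h(x)=\im t(x+i\pi/2)=\int_0^{\pi/2}\re R(x+i\theta)\,d\theta$. It is comparable to $R(x)$, and $h'(x)=\im R(x+i\pi/2)$. Since $G(u)$ is real for $u\ge0$,
\be
\im S(N_*+u)=\tfrac12W(\xi)+\int_0^uG(u')\,h'(\xi+u')\,du' .\label{edge}
\ee
Integrating vertically from the real axis shows that the left side equals $G(u)h(\xi+u)+O(e^{-(2-\epsilon)u})$. We integrate by parts on the right and let $u\to\infty$:
\be
W(\xi)=2\Delta\int_0^\infty h(\xi+u)\,\varrho(u)\,du,\qquad\varrho(u):=\frac{G'(u)}{\Delta}.\label{landau}
\ee
By (\ref{series}), $\varrho$ is a probability density on $u>0$. Hence $cR(\xi)\le W(\xi)\le CR(\xi)$, and $W=\pi\Delta R$ when $R$ is constant.

\section{The Decay Spectrum from Quantum Field Theory}

Take the interaction $\lambda\phi_0\phi_1\phi_2$, with $\phi_0$ the parent field. The modes solve
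\be
\ddot\varphi_j+3H\dot\varphi_j+\hbar^{-2}E_j^2\varphi_j=0 .\label{mode}
\ee
The product fields start in the in-vacuum, $\varphi_j\simeq(\hbar/2a^3E_j)^{1/2}e^{-i\sigma_j/\hbar}$ as $a\to0$. The parent occupies the homogeneous mode with $\varphi_0=(\hbar/2M)^{1/2}$ and $\hbar\dot\varphi_0=-iM\varphi_0$ at $t=0$. Relative changes of order $\hbar$ in these data will make no difference.

Let $P$ be the probability, at order $\lambda^2$, that the parent disappears, summed over all final states of the products as in \cite{as}. First-order perturbation theory gives
\be
P=\lambda^2\!\int\!\frac{d^3k}{(2\pi\hbar)^3}\,|\mathcal A(k)|^2,\qquad
\mathcal A(k)=\lim_{\eta\downarrow0}\int e^{-\eta/a}\,a^3\varphi_0\,\bar\varphi_1\bar\varphi_2\,dt ,\label{amp}
\ee
where $e^{-\eta/a}$ switches the interaction on adiabatically. For identical products and interaction $\frac12\lambda\phi_0\phi_1^2$, one divides $P$ by two.

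Write $\varphi_0$, $\bar\varphi_1$, $\bar\varphi_2$ in the form $(\hbar/2a^3E_j)^{1/2}y_j$ and continue them analytically in $N$. With the switching understood,
\be
\frac{dP}{d\ln k}=\frac{\lambda^2q^3}{16\pi^2M}\,|I|^2,\qquad
I=\int_{\mathbb R}\frac{e^{-3w/2}R}{\sqrt{E_1E_2}}\;y_0y_1y_2\,dN .\label{I}
\ee

We evaluate $I$ under either of two conditions, both of which prevent a later epoch from dominating the decay:
\begin{itemize}
\item[(A)] $\im R(x+i\pi/2)\ge0$ for $x\ge\xi$;
\item[(B)] $\epsilon\le1/10$ and $W(\xi)\le\frac32\pi\Delta\inf_{x\ge\xi}R(x)$.
\end{itemize}
By (\ref{fluid}), the fluid universes satisfy (A) for every $k$. In both cases $R$ has a positive lower bound on $x\ge\min(0,\xi)$; in case (A) this holds because $h$ is non-decreasing beyond $\xi$. The constants $c$, $C$ of this section depend only on that bound, on $\epsilon$ and on the masses.

\paragraph{The contour.}
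Fix $\delta>0$ and $0<\gamma\le\pi/4$ such that $\alpha:=\epsilon(\pi/2+\delta)$ satisfies $\alpha+\gamma<\pi/2$. In case (B) take $\delta=\pi$ and $\gamma=\pi/4$, so that $\alpha\le0.15\,\pi$. Up to the height $\pi/2+\delta$ we have $|\arg R|\le\alpha$.

The left half $\mathcal C_-$ of the contour is the steepest-descent curve of de Sitter space. It is defined by $\hat S(w):=\int_0^wG\,dw=is$, $s\ge0$, and leaves $N_*$ in the direction $e^{-3\pi i/4}$. In the strip $0<\theta<\pi/2$ we have $\im G<0$, so $dN/ds=i/G$ points to the left. The curve cannot reach the real axis, where $\im\hat S=-\pi\Delta/2$. It cannot return to $\theta=\pi/2$ either: there $\re G$ has the sign of $u$, so $\re\hat S>0$ for $u\ne0$. Hence it runs to $x=-\infty$, with $s$ and $|G|$ comparable to $e^{|u|}$ for large $|u|$.

Along $\mathcal C_-$ the true action satisfies $d\im S/ds=\re R\ge cR(\xi)e^{-\epsilon|u|}$. Therefore
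\be
\im S\ge\tfrac12W+cR(\xi)|w|^2 .\label{quad}
\ee

The right half $\mathcal C_+$ is $v=\min(u\tan\gamma,\delta)$, $u\ge0$: an inclined segment followed by a horizontal ray. For $u>0$, the inequalities $\re(1-e^{-w})\ge ue^{-u}$ and $|\im(1-e^{-w})|\le|v|e^{-u}$, together with (\ref{series}), give
\[
|\arg G|\le|\arg w|,\qquad|G|\ge b_1(1-e^{-2u}).
\]

In case (A), equation (\ref{edge}) gives $\im S\ge W/2$ on $v=0$. Between this line and $\mathcal C_+$ we have $\partial_v\im S=\re(GR)\ge|GR|\cos(\alpha+\gamma)$. So (\ref{quad}) holds on the segment, and $\im S\ge W/2+c$ on the ray.

In case (B), $\arg(1-e^{-s-is})$ is non-negative for $0<s\le\pi$ and exceeds $-\arcsin e^{-\pi}>-0.05$ for $s>\pi$. On the segment, then, $\arg(GR\,e^{i\pi/4})$ lies in $[0.26,2.05]\subset(0,\pi)$, and (\ref{quad}) holds again. Below the ray, $|G-\Delta|\le e^{-2\pi}\Delta$ and $\tau>0.61$, so that $\re(GR)\ge0.6\,\Delta R(x)$. Integrating vertically from the real axis, we find on the ray
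\be
\im S\ge0.9\,\pi\Delta R(x).\label{ray}
\ee
So far only $\epsilon\le1/10$ has been used. The second part of (B) turns (\ref{ray}) into $\im S\ge W/2+c$.

\paragraph{Descent paths.}
We call a curve along which $dt=-i\,ds$, $ds>0$, a \emph{descent path}. In the $N$-plane it makes an angle at most $\alpha$ with the downward vertical, so it reaches the real axis after a bounded length.

Let $D_-=\{u\le-X,\ 0\le\theta<\pi/2\}$ with $X$ large. Let $D$ be the union of the triangles of half-angle $\alpha$ with base on the real axis and apex in $\mathcal C_-\cup\mathcal C_+\cup D_-$. This region is simply connected and contains the descent paths of its points. Since $\tan\alpha\tan\gamma<1$, its points with $\theta\ge\pi/2$ have $u\ge0$, and it keeps a fixed distance from the turning points $w=-\ln(m_j/q)$. On $D$,
\be
|E_j|\ge c,\qquad\re E_j>0,\qquad\re\,[M\pm(E_1-E_2)]>0 .\label{signs}
\ee
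For the last inequality, note that $E_1^2-E_2^2$ is real, so $E_1$ and $E_2$ lie in the same quadrant. Thus $|E_1-E_2|^2\le|E_1^2-E_2^2|<M^2$.

\paragraph{Control of the modes.}
We use Liouville--Green estimates of the kind developed by Olver \cite{olv}. Drop the index $j$ and set $y^\pm=\frac12(y\mp i\hbar\,dy/d\sigma)$. Then $y=y^++y^-$, and (\ref{mode}) becomes
\be
\frac{dy^\pm}{d\sigma}=\pm\frac i\hbar y^\pm\mp\frac{i\hbar}2\,\psi\,y,\qquad
\psi=\frac{\frac32\dot H+\frac94H^2-E^{1/2}\partial_t^2E^{-1/2}}{E^2}.\label{sys}
\ee
Away from turning points, $|\psi\,d\sigma|\le C|dN|/|ER|$.

Put $Z=e^{-i\sigma/\hbar}(y^+,y^-)$, with the $\ell^1$ norm. Along a path from $N'$ to $N$ on which $\im\sigma$ does not increase, Gronwall's inequality gives
\be
\Big\|Z(N)-\Big(Z^+(N'),\,Z^-(N')\,e^{-2i[\sigma(N)-\sigma(N')]/\hbar}\Big)\Big\|
\le(e^{\hbar V}-1)\,\|Z(N')\|,\label{gron}
\ee
where $V=\int|\psi\,d\sigma|$. The exponential on the left has modulus at most one. The same estimate, with the two signs exchanged, holds if $\im\sigma$ does not decrease.

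We say that a solution is of \emph{type $+$} where $e^{-i\sigma/\hbar}(y^+,y^-)=(1,0)+O(\hbar)$, and of \emph{type $-$} where $e^{i\sigma/\hbar}(y^+,y^-)=(0,1)+O(\hbar)$. Where $R$ is bounded below, (\ref{gron}) shows that type $+$ is preserved down a descent path and type $-$ is preserved up one. It also shows that norms grow by at most $e^{C\hbar\ell}$ over a length $\ell$ of the real axis. We need three further facts.

(i) \emph{The parent.} Go from $N=0$ along the real axis and then up a descent path. This shows that $y_0$ is of type $-$ on compact subsets of $D$, and that
\[
|y_0|\le Ce^{C\hbar|x|}e^{\im\sigma_0/\hbar}
\]
on any part of $D$ where $u$ is bounded below. On all of $D$ the same bound holds with $e^{C|x|}$ in place of $e^{C\hbar|x|}$. Indeed, $U^\pm=\varphi_0\pm i\hbar\dot\varphi_0/M$ satisfy
\[
dU^\pm=\mp\frac{iM}\hbar U^\pm dt\mp\frac32(U^+-U^-)\,dN,
\]
and Gronwall's inequality applies along the same path, whose length is at most $|x|+C$.

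(ii) \emph{The products in the far past.} Put $\zeta=e^{-N}$. The rays $\zeta-is$, $s\ge0$, stay in $D_-$, and on them $d\sigma_j=i(E_j/\zeta)R\,ds$. For large $X$ the ratio $E_j/k\zeta$ is close to one, so $\im\sigma_j$ increases outwards. Moreover $V\le Ce^{-(1-\epsilon)|u|}$ on the whole ray, by (\ref{schwarz}). The Volterra series for (\ref{sys}) with $Z=(1,0)$ at infinity therefore converges uniformly, and its terms are holomorphic in $\zeta$. On the real axis its sum satisfies the in-vacuum condition. Thus $y_1$ and $y_2$ are of type $+$ in $D_-$.

(iii) \emph{Local solutions.} Choose a point $N_1$ of $\mathcal C_-$ in $D_-$. Cut the contour to its right at points $N_2,N_3,\dots$ into arcs of length between $r$ and $2r$, with $N_*$ interior to one arc. The positions $N_n-N_*$ are chosen independently of $\xi$. Since $(E_jR)'/E_jR$ is bounded, for a small fixed $r$ the map $\sigma_j$ is univalent near each arc, and its image contains a disc, of radius comparable to $r|E_jR|$, around the image of the arc. Prescribe $Z=(1,0)$ at the top of this disc and apply (\ref{gron}) along chords. We obtain an exact solution $f_{j,n}$ of type $+$ on the arc $[N_n,N_{n+1}]$, uniformly in $n$.

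\paragraph{Deformation of the integral.}
Let $T_n$ be the descent path from $N_n$, continued along the real axis to $+\infty$.

In $D_-$ we have $\re G\ge2ke^{-x}\cos\theta-M$. Integration along descent paths gives, for large $X$, the bound $\im S\ge c\,\theta R(\xi)e^{(1-\epsilon)|u|}$. The switching factor has modulus $\exp(-\eta e^{-x}\cos\theta)$. By (i) and (ii), the regulated integrand tends to zero uniformly in $\theta$ as $x\to-\infty$. We may thus replace the real axis by $\mathcal C_-$ up to $N_1$, followed by $T_1$. The limit $\eta\downarrow0$ then exists by dominated convergence.

Next we change solutions at each $N_n$. For $j=1,2$, let $\chi_{j,n}$ be the solution with $(y^+,y^-)=(0,e^{-i\sigma_j/\hbar})$ at the point where $T_n$ meets the real axis. It is of type $-$ up to $N_n$. Start from $y_j^{(0)}=y_j$ and $\kappa_{j,0}=1$, and expand $y_j^{(n-1)}$ in the basis $f_{j,n}$, $\chi_{j,n}$. Comparing the vectors $Z$ at $N_n$, we find
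\be
\begin{gathered}
y_j^{(n-1)}=y_j^{(n)}+d_{j,n},\qquad y_j^{(n)}=\kappa_{j,n}f_{j,n},\\
\kappa_{j,n}=\kappa_{j,n-1}(1+O(\hbar)),\qquad
d_{j,n}=O(\hbar)\,\kappa_{j,n-1}\,e^{2i\sigma_j(N_n)/\hbar}\chi_{j,n}.
\end{gathered}\label{glue}
\ee
In particular $|\kappa_{j,n}|\le Ce^{C\hbar|u_n|}$, where $u_n=\re(N_n-N_*)$.

Let $J_n$ be the integrand of (\ref{I}) with $y_1y_2$ replaced by $y_1^{(n)}y_2^{(n)}$. By Cauchy's theorem, the integral of $J_n$ over $T_n$ equals its integral over $[N_n,N_{n+1}]$ followed by $T_{n+1}$. Iterating,
\be
I=\int_{-\infty}^{N_1}J_0+\sum_{n=1}^{p}\left[\int_{N_n}^{N_{n+1}}J_n+\int_{T_n}(J_{n-1}-J_n)\right]+\int_{T_{p+1}}J_p .\label{tel}
\ee

The difference $J_{n-1}-J_n$ contains the products $y_0\,d_{1,n}\,y_2^{(n-1)}$ and $y_0\,y_1^{(n)}d_{2,n}$. On the descent path, the exponential factor in the bound for the first is
\[
\exp\frac1\hbar\Big[-2\im\sigma_1(N_n)+\im(\sigma_0+\sigma_1-\sigma_2)\Big].
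\]
This equals $e^{-\im S(N_n)/\hbar}$ at $N_n$, and by the last inequality in (\ref{signs}) it \emph{decreases} all the way down to the real axis. The second product behaves in the same way.

On these paths and arcs the weight obeys $|e^{-3w/2}R|\le CR(\xi)e^{-u/2}$, which overcomes all the factors $e^{C\hbar|u|}$. Hence, for small $\hbar$ and with $B=CR(\xi)e^{C\hbar|\xi|}$,
\be
\begin{gathered}
\left|\int_{T_n}(J_{n-1}-J_n)\right|\le Be^{-u_n/4}e^{-\im S(N_n)/\hbar},\\
|J_n|\le Be^{-u/4}e^{-\im S/\hbar}\quad\text{on }[N_n,N_{n+1}].
\end{gathered}\label{bounds}
\ee
To the left of $N_1$ we have $|J_0|\le CR(\xi)e^{C|\xi|+C|u|}e^{-\im S/\hbar}$. The last term of (\ref{tel}) vanishes as $p\to\infty$, because $\re G>0$, and so $\im S\ge0$, on $T_{p+1}$ for large $p$.

By the lower bounds on $\im S$, all terms of (\ref{tel}) other than the arc through $N_*$ add up to $O(e^{-(W/2+c)/\hbar})$. On that arc the product of the three solutions is $e^{iS/\hbar}(1+O(\hbar))$. Its two halves lie in opposite valleys of the saddle, where $S''(N_*)=q^2MR(N_*)/\omega_1\omega_2$. Laplace's method gives
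\[
|I|^2=\frac{|R(N_*)|^2}{\omega_1\omega_2}\,\frac{2\pi\hbar}{|S''(N_*)|}\,e^{-W/\hbar}\,(1+O(\hbar)).
\]
Inserting this in (\ref{I}), we have proved the main result.

\begin{theorem}\label{t1}
In an $\epsilon$-regular universe, let $|m_1^2-m_2^2|^{1/2}<M<m_1+m_2$ and $\xi=\ln(k/q)$. Uniformly on compact sets of $\xi$ on which {\rm(A)} holds, or on which {\rm(B)} holds,
\be
\frac{dP}{d\ln k}=\Gamma_0\,\Big|R\Big(\xi+\frac{i\pi}2\Big)\Big|\;e^{-W(\xi)/\hbar}\,(1+O(\hbar)),\qquad
\Gamma_0=\frac{\hbar\lambda^2q}{8\pi M^2},\label{main}
\ee
with $W$ given by {\rm(\ref{W})}.
\end{theorem}

The constant $\Gamma_0$ is the flat-space width, with the momentum of the products replaced by its modulus $q$. In de Sitter space a time translation shifts $\ln k$ by $dt/R$, so (\ref{main}) becomes the rate (\ref{old}).

This case offers an independent check. For $R=\hbar=1$, up to phases, $\bar\varphi_j=\pi^{-1/2}a^{-3/2}K_{i\nu_j}(ik/a)$, and we may take $\varphi_0=(2\nu_0)^{-1/2}a^{-3/2-i\nu_0}$. Here $\nu_j^2=m_j^2-9/4$ and $m_0=M$. The Mellin transform of a product of two $K$ functions gives
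\[
|\mathcal A|^2=\frac{e^{\pi\nu_0}}{16\pi^2\nu_0k^3}\,
\frac{\prod_{\pm,\pm}\big|\Gamma\big(\frac34+\frac i2(\nu_0\pm\nu_1\pm\nu_2)\big)\big|^2}{\big|\Gamma\big(\frac32+i\nu_0\big)\big|^2},
\]
which contains the product of gamma functions found by Bros \textit{et al.} \cite{bem}. For large masses Stirling's formula reduces it to $\pi q\,e^{-\pi\Delta}/4M^2k^3$, in agreement with (\ref{main}).

\section{The Hubble-Radius Law and the Total Decay Probability}

We can now ask how much of (\ref{old}) survives when $H$ varies. By (\ref{schwarz}) and (\ref{W}), $W=\pi\Delta R(\xi)(1+O(\epsilon))$, so the law is correct at zeroth order in slow roll. There is also an exact relation between the two exponents.

Integrate $t(N)/\sinh^2(N-x)$ around the strip $|\theta|\le\pi/2$. The only residue is $t'(x)=R(x)$, and the ends do not contribute, by (\ref{schwarz}). Therefore
\be
\pi R(x)=\int_{\mathbb R}h(x+u)\sech^2u\,du .\label{poisson}
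\ee
In view of (\ref{landau}), we look for a probability density $\mu$ with $\varrho*\mu=\frac12\sech^2$. The relevant transforms are
\begin{gather*}
F(s)=\frac12\int e^{isu}\sech^2u\,du=\frac{\pi s/2}{\sinh(\pi s/2)}=\prod_{n\ge1}\Big(1+\frac{s^2}{4n^2}\Big)^{-1},\\
L(s)=\int_0^\infty e^{su}\varrho(u)\,du=\frac1\Delta\sum_{n\ge1}\frac{2n\,b_n}{2n-s},
\end{gather*}
and we must show that $F(s)/L(is)$ is a characteristic function.

Let $L_p$ be the sum of the first $p$ terms of $L$, normalized to $L_p(0)=1$. As $b_n>0$, it increases from $-\infty$ to $+\infty$ between consecutive poles. Its numerator has degree $p-1$, so its zeros are points $s_n\in(2n,2n+2)$, $1\le n<p$. Hence
\[
\frac{F(s)}{L_p(is)}=\prod_{n<p}\Big(1-\frac{is}{s_n}\Big)^{-1}\prod_{n\le p}\Big(1+\frac{is}{2n}\Big)^{-1}\prod_{n>p}\Big(1+\frac{s^2}{4n^2}\Big)^{-1}.
\]
Each factor is the characteristic function of a one-sided or two-sided exponential law. Products of this kind are those of Schoenberg's P\'olya frequency functions \cite{sch}.

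By L\'evy's theorem, a continuous pointwise limit of characteristic functions is a characteristic function. We apply this first to the infinite product and then to the limit $p\to\infty$. The limit $F(s)/L(is)$ is continuous and integrable, because $\re L(is)\ge4b_1/[\Delta(4+s^2)]$. It therefore belongs to a probability density $\mu$. Since $h>0$, we may exchange integrations and combine (\ref{landau}) with (\ref{poisson}).

\begin{theorem}\label{t2}
There is a probability density $\mu$, depending only on the mass ratios, such that in every $\epsilon$-regular universe and at every time $x=\ln a$,
\be
\pi\Delta R(x)=\int_{\mathbb R}W(x+z)\,\mu(z)\,dz .\label{mean}
\ee
Unless $H$ is constant, $\inf W<\pi\Delta R(x)$ for every $x$.
\end{theorem}

For the last claim, equality would make $W$ constant on a set of positive measure. By (\ref{W}), $W$ is real-analytic, so it would be constant, and by (\ref{mean}) so would $R$.

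As a first example take power-law expansion, $a\propto(t-t_0)^{1/\epsilon}$ with $0<\epsilon<1$. Then $R=R_0e^{\epsilon N}$, Theorem~\ref{t1} applies to all $k$, and (\ref{landau}) gives
\be
\frac{W(\xi)}{\pi\Delta R(\xi)}=\frac{\sin(\pi\epsilon/2)}{\pi\epsilon/2}\,L(\epsilon),\qquad
L(\epsilon)=\frac1\Delta\sum_{j=1}^2\int_{\omega_j}^{m_j}\Big(\frac{q^2}{m_j^2-E^2}\Big)^{\epsilon/2}dE .\label{power}
\ee
To compare with (\ref{old}), one must assign an emission time to each $k$. Suppose it is the time at which $k/a$ reaches some value $p_0$ fixed by the masses. The Hubble-radius law then requires the ratio (\ref{power}) to equal $(q/p_0)^\epsilon$. By (\ref{mean}), the reciprocal of this ratio is $\int e^{\epsilon z}\mu(z)\,dz$, which is strictly log-convex in $\epsilon$ and equals one at $\epsilon=0$. So, whatever $p_0$ is chosen, the law fails for all accelerating power laws with at most one exception.

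A second example concerns spatial curvature. On a compact spatial section, (\ref{mode}) is unchanged, $k^2/\hbar^2$ being an eigenvalue of the Laplacian. The probability of decay into a given real eigenmode is $\lambda^2|\mathcal A(k)|^2$ divided by the comoving volume. Our evaluation of $\mathcal A$ thus applies as it stands, with $R=1/H$. The closed universe $a=e^{t/R_0}$, which satisfies the null energy condition, has $W=\pi\Delta R_0$ for all $k$. Yet the radius used in (\ref{old}), $R_H=(R_0^{-2}+a^{-2})^{-1/2}$, is smaller than $R_0$ at all times. Here no finite emission time reproduces the exponent.

We return to flat space and to the total probability, which needs no emission time. Assume $\epsilon\le1/10$ and $R(x)\ge c|x|$. Then $R$ and $W$ attain positive minima, and $W_{\min}<\pi\Delta R_{\min}$ by Theorem~\ref{t2}. Condition (B) holds on the compact set $\mathcal K=\{W\le\frac32\pi\Delta R_{\min}\}$, so (\ref{main}) is uniform there.

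Outside $\mathcal K$ we use the same contour. The estimates (\ref{quad}), (\ref{ray}) and (\ref{bounds}) did not need the second part of (B), and they are uniform in $\xi$ because $R\ge R_{\min}$. For small $\hbar$ we have $B\le Ce^{|\xi|/8}$, and therefore
\[
|I|\le Ce^{C|\xi|}e^{-W(\xi)/2\hbar}+C\int e^{-u/8}\,e^{|\xi+u|/8}\,e^{-0.9\pi\Delta R(\xi+u)/\hbar}\,d\nu(u).
\]
Here $\nu$ is Lebesgue measure on $u\ge\pi$ plus unit masses at the points $u_n\ge\pi$.

Both $R$ and $W$ grow at least linearly. The square of the first term thus has integral $O(e^{-1.5\pi\Delta R_{\min}/\hbar})$ outside $\mathcal K$. By Minkowski's inequality, the square of the second has integral $O(e^{-1.8\pi\Delta R_{\min}/\hbar})$ over all $\xi$. These are exponentially smaller than the contribution of $\mathcal K$. So is the integral of the right side of (\ref{main}) outside $\mathcal K$, and we conclude as follows.

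\begin{theorem}\label{t3}
In a flat $\epsilon$-regular universe with $\epsilon\le1/10$ and $R(x)\ge c|x|$,
\be
P=\Gamma_0\,(1+O(\hbar))\int_{\mathbb R}\Big|R\Big(\xi+\frac{i\pi}2\Big)\Big|\,e^{-W(\xi)/\hbar}\,d\xi .
\ee
In particular, $\lim_{\hbar\to0}(-\hbar\ln P)=W_{\min}<\pi\Delta R_{\min}$.
\end{theorem}

The time integral of (\ref{old}) has exponent $\pi\Delta R_{\min}$. It is therefore exponentially too small in every one of these universes. For instance, $R=R_0\cosh\epsilon N$ gives
\[
W_{\min}=\pi\Delta R_0\,\frac{\sin(\pi\epsilon/2)}{\pi\epsilon/2}\sqrt{L(\epsilon)L(-\epsilon)} ,
\]
a reduction of the exponent by a relative amount of order $\epsilon^2$. Unlike the two earlier examples, such universes violate the null energy condition while $H$ is growing.

\section{Conclusions}

For a wide class of accelerating universes, first-order field theory confirms that a forbidden decay is governed by the imaginary part of a Hamilton--Jacobi action, and it fixes the pre-factor. The action must be continued to the imaginary scale factor $a=ik/q$. Evaluating it at fixed time, as in the Hubble-radius law, gives the right answer in de Sitter space, and in general gives the average (\ref{mean}) of the true exponent. In the universes of Theorem~\ref{t3} the total probability is controlled by the smallest exponent, so the average overstates the suppression.

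The proofs require a parent at rest, positive energies $\omega_1,\omega_2$ and the analyticity assumption of Section~2. They do not cover decays with $M^2\le|m_1^2-m_2^2|$, which include those with one massless product, or universes with a decelerating era.

\begin{thebibliography}{99}
\bibitem{dvz1} R. Di Criscienzo, L. Vanzo and S. Zerbini, \emph{Hamilton--Jacobi Method and Gravitation}, arXiv preprint (October 2010).
\bibitem{dvz2} R. Di Criscienzo, L. Vanzo and S. Zerbini, \emph{Applications of the tunneling method to particle decay and radiation from naked singularities}, arXiv:1001.4617.
\bibitem{vad} L. Vanzo, G. Acquaviva and R. Di Criscienzo, \emph{Tunnelling methods and Hawking's radiation: achievements and prospects}, arXiv:1106.4153, Sect.~5.3.
\bibitem{vol} G. E. Volovik, JETP Lett. \textbf{90}, 1 (2009); \emph{Thermodynamics and decay of de Sitter vacuum}, arXiv:2312.02292.
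\bibitem{bem} J. Bros, H. Epstein and U. Moschella, JCAP \textbf{0802}, 003 (2008); J. Bros, H. Epstein, M. Gaudin, U. Moschella and V. Pasquier, \emph{Triangular invariants, three-point functions and particle stability on the de Sitter universe}, arXiv:0901.4223.
\bibitem{jlr} D. P. Jatkar, L. Leblond and A. Rajaraman, \emph{On the decay of massive fields in de Sitter}, arXiv:1107.3513.
\bibitem{lv} J. Lankinen and I. Vilja, \emph{Particle decay in expanding Friedmann--Robertson--Walker universes}, arXiv:1805.09620.
\bibitem{hpbz} N. Herring, B. Pardo, D. Boyanovsky and A. R. Zentner, \emph{Particle decay in post inflationary cosmology}, arXiv:1808.02539.
\bibitem{ty} H. Taya and Y. Yamada, \emph{QFT approach to dressed particle processes in preheating and non-perturbative mechanism in kinematically-forbidden regime}, arXiv:2207.03831.
\bibitem{stw} C. M. Sou, X. Tong and Y. Wang, \emph{Chemical-potential-assisted particle production in FRW spacetimes}, arXiv:2104.08772.
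\bibitem{rvx} D. Racco, S. Verner and W. Xue, \emph{Gravitational production of heavy particles during and after inflation}, arXiv:2405.13883.
\bibitem{ll} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics}, 3rd edn. (Pergamon, 1977), Sects.~52--53; A. M. Dykhne, Sov. Phys. JETP \textbf{14}, 941 (1962).
\bibitem{as} J. Audretsch and P. Spangehl, Class. Quant. Grav. \textbf{2}, 733 (1985).
\bibitem{olv} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chap.~6.
\bibitem{sch} I. J. Schoenberg, J. Analyse Math. \textbf{1}, 331 (1951).
\end{thebibliography}

\end{document}
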